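\documentclass[amsmath,amssymb,nofootinbib,notitlepage,prd,onecolumn]{revtex4-2}
\usepackage{amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\WF}{\mathrm{WF}_{\!A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quasinormal Mode Extraction in the Presence of Transients:\\ Exact Amplitudes and Optimal Errors from One Hyperboloidal Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fits for the quasinormal mode amplitudes of a perturbed black hole are biased by the prompt response and the tail, even when the field is known on a whole hyperboloidal slice. We prove that this bias can be removed, and we determine the cost in noise. Our results hold for the Teukolsky equation on any subextremal Kerr background and for any nondegenerate mode off the imaginary axis, whatever its overtone number. For compactly supported initial data, the amplitude equals a convergent series computed from the field at real radii on any one slice later than an explicit light-crossing time. For Gaussian pulses an exact formula holds on every slice. If the slice is known to accuracy $\eps$ and its radial profile is bounded in the Bernstein ellipse of parameter $e^b$, the smallest possible worst-case error is $\eps\exp[\kappa(b^{-1}\ln\eps^{-1})^{2/3}]$, up to powers of $\ln\eps^{-1}$. Here $\kappa=3(2r_+|\omega|)^{1/3}\sin(\alpha/3)$, and $\alpha$ is the angle between the frequency $\omega$ and the real axis. A polynomial least-squares fit attains this error. In the Gevrey class of order $\sigma<2$ the exponent $2/3$ becomes $(\sigma+1)/3$, and for $\sigma>2$ no error bound is possible. Any method restricted to a fixed time window at null infinity loses a power of $\eps$.
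\end{abstract}

\maketitle

\section{Introduction}

The remnant of a black hole merger settles to a Kerr black hole by emitting gravitational waves. In linear theory these waves obey the Teukolsky equation (TE)~\cite{Teukolsky}. They consist of quasinormal modes (QNMs), a prompt response and a power-law tail~\cite{Price,Leaver86}. We call the last two the \emph{transient}. Black hole spectroscopy needs the QNM amplitudes, and these are usually obtained by fitting. A fit also absorbs part of the transient, and this has made the interpretation of fitted overtones controversial~\cite{Giesler,Baibhav}.

Zhu, Ripley, C\'ardenas-Avenda\~no and Pretorius~\cite{Zhu} studied the problem in its most favorable form, with the field known from the horizon to null infinity on hyperboloidal slices. They fitted the spatial QNM eigenfunctions to the data and recovered pure superpositions of modes. For a scattered Gaussian pulse, however, the overtones with $n\geq3$ were unstable, which they attributed to the transient. London \emph{et al.}~\cite{London26} recently replaced the fit by a projection onto dual modes regularized by a finite basis. They note that the prompt response and tail still bias the result, and they observe that the noise grows with the size of the basis.

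Exact expressions for the amplitudes are known in other settings. Leaver's excitation integral~\cite{Leaver86,BertiCardoso} gives them in terms of the initial data. Green \emph{et al.}~\cite{Green} identified this integral with a conserved bilinear form, and related products appear in Refs.~\cite{London23,Minucci}. On a hyperboloidal slice the integral diverges and must be defined by analytic continuation, for instance along a complex radial contour. Ansorg and Panosso Macedo~\cite{Ansorg} computed Schwarzschild amplitudes from the Taylor coefficients of analytic hyperboloidal data, and Besson and Jaramillo~\cite{Besson} used discretized adjoint modes. For scalar waves and frequencies in a sector, Gajic and Warnick~\cite{Gajic} realized Kerr QNMs as isolated eigenvalues on spaces of Gevrey order two (see also Ref.~\cite{GZ}). Statistical limits for detector data modeled as pure QNM sums are studied in Ref.~\cite{Limits}.

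Our purpose is to answer two questions that, to our knowledge, this work leaves open. After a pulse has scattered and part of it has left the slice, can every overtone be computed exactly from what remains at real radii? If so, how much must errors in the data be amplified?

Theorem~\ref{thm:exact} answers the first question affirmatively. Its main ingredient is that angular projections of the solution become analytic across both the horizon and null infinity, even for rough initial data. Theorems~\ref{thm:analytic} and~\ref{thm:gevrey} answer the second with matching upper and lower bounds. In particular, for the pulses of Ref.~\cite{Zhu} every nondegenerate overtone can be recovered from any slice with error $\eps^{1-o(1)}$, where $\eps$ is the error in the data. The contour integral that we start from is not new. We also borrow from Demanet and Townsend~\cite{DT} the idea of fitting a polynomial of degree proportional to $\ln\eps^{-1}$ and testing optimality with Chebyshev polynomials.

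Section~\ref{sec:te} fixes notation, and Sec.~\ref{sec:method} describes the extraction method. Section~\ref{sec:results} contains the main results, and Sec.~\ref{sec:time} compares them with methods that use a time interval. We discuss limitations in Sec.~\ref{sec:disc}. Appendices~\ref{app:weights}, \ref{app:analytic} and~\ref{app:gevrey} contain the longer proofs.

\section{The Teukolsky equation and its modes in hyperboloidal coordinates}\label{sec:te}

Let $|a|<M$, and choose units in which the horizon radius is $r_+=1$. Then $2M=1+a^2$ and $|a|<1$. We use the coordinates $(\tau,\rho=1/r,\theta,\phi)$ and the rescaled field $\Psi$ of Refs.~\cite{Ripley,Zhu}, so that null infinity is at $\rho=0$ and the horizon is at $\rho=1$. Define
\begin{equation}
H=2+4M\rho,\quad G=8M^2-4Ma^2\rho,\quad D=\rho^2(1-\rho)(1-a^2\rho),\quad Z=1+a^2\rho^2,\quad Q=Z-\rho^2G .
\end{equation}
For integer spin weight $s$, the TE is $P(\partial_\tau)\Psi=0$, where $P(z)=P_2z^2+P_1z+P_0$ and
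\begin{subequations}
\begin{align}
P_2&=HG-a^2\sin^2\theta,\\
P_1&=-2Q\partial_\rho+2a(1+4M\rho)\partial_\phi+2ias\cos\theta-4sM+[8M^2(s+2)-2a^2]\rho-12Ma^2\rho^2,\\
P_0&=-D\partial_\rho^2-{}_s\slashed{\Delta}+2a\rho^2\partial_\rho\partial_\phi+2a\rho\partial_\phi-[D'+2s\rho(1-M\rho)]\partial_\rho+2\rho[M(s+1)-a^2\rho].
\end{align}
\end{subequations}
Here ${}_s\slashed{\Delta}$ is the spin-weighted Laplacian on the unit sphere.

On $[0,1]$ we have $HG\geq8M>a^2$, so the slices are uniformly spacelike in the conformal metric. Both ends are null. Since $Q(0)=1$ and $Q(1)=-2M$, future-directed causal curves can only leave through them. Write $u=(\Psi,\Pi)$, with $\Pi=\partial_\tau\Psi$, for the data on a slice, and $\|u\|_E$ for the $H^1\times L^2$ norm on $[0,1]\times S^2$. The standard energy estimate gives
\begin{equation}\label{eq:energy}
\|u(\tau)\|_E\leq Ce^{C\tau}\|u(0)\|_E .
\end{equation}
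Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the black hole, the mode, the observation times and the class of data. They do not depend on the noise level or on a polynomial degree.

Fix a QNM $e^{-i\omega\tau+im\phi}R(\rho)S(\theta)$, with
\begin{equation}
\omega=|\omega|e^{-i\alpha},\qquad 0<\alpha<\pi/2 .
\end{equation}
Modes with $\re\omega<0$ are treated by reflecting every contour below in the real axis, with $\alpha$ measured from the negative real axis. The function $S$ is a spin-weighted spheroidal harmonic, and $R$ is holomorphic at $\rho=1$. The outgoing condition selects the radial solution that is bounded as $\rho\to0$ along the negative imaginary axis. By the theory of irregular singular points~\cite[Ch.~7]{Olver}, it can be normalized so that $R=1+O(\rho)$ and $R'=O(1)$ in a sector slightly larger than $-\pi/2\leq\arg\rho\leq0$.

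Introduce the angular projection
\begin{equation}
\langle F\rangle=\int_{S^2}S(\theta)e^{-im\phi}F\,d\Omega .
\end{equation}
The angular operator $-{}_s\slashed{\Delta}+a^2\omega^2\sin^2\theta+2a\omega s\cos\theta$ in $P(-i\omega)$ is symmetric at fixed $m$, without complex conjugation, and $S$ is an eigenfunction of it. Hence $\langle P(-i\omega)F\rangle=\mathcal L\langle F\rangle$, where
\begin{equation}
\mathcal L=-\frac1w\partial_\rho\,wD\,\partial_\rho+V(\rho),\qquad
\frac{w'}{w}=\frac{2s\rho(1-M\rho)-2i\omega Q-2iam\rho^2}{D}.
\end{equation}
Here $V$ is a polynomial of degree at most two, and $\mathcal LR=0$. With $w$ suitably normalized, the \emph{dual mode} $W=wR$ behaves as
\begin{subequations}\label{eq:W}
\begin{align}
W&=e^{2i\omega/\rho}\rho^{\nu}[1+O(\rho)]\quad\text{near }\rho=0,&\nu&=2s-4iM\omega,\\
W&=(1-\rho)^\gamma W_1(\rho)\quad\text{near }\rho=1,&\gamma&=-s-\frac{2i(2M\omega-am)}{1-a^2},
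\end{align}
\end{subequations}
where $W_1$ is holomorphic. We assume that $\gamma$ is not a negative integer, which is automatic unless $\re\omega=am/2M$. The Frobenius exponents of $\mathcal L$ at the horizon are $0$ and $-\gamma$, so this assumption gives $W_1(1)\neq0$.

\section{Spatial extraction with a dual mode}\label{sec:method}

\subsection{The amplitude on a slice}

We reduce the data on a slice to one function of $\rho$, the \emph{profile}
\begin{equation}\label{eq:profile}
g=\langle P_2(\Pi-i\omega\Psi)+P_1\Psi\rangle,\qquad \|g\|_{L^2(0,1)}\leq C\|u\|_E .
\end{equation}
Conversely, any function $f(\rho)$ is the profile of the data
\begin{equation}\label{eq:uf}
u_f=\left(0,\ \frac{f\,\bar S e^{im\phi}}{P_2\int|S|^2d\Omega}\right),\qquad \|u_f\|_E\leq C\|f\|_{L^2(0,1)} .
\end{equation}
The identity $P(\partial_\tau)-P(-i\omega)=(\partial_\tau+i\omega)[P_2(\partial_\tau-i\omega)+P_1]$ shows that solutions obey $(\partial_\tau+i\omega)g=-\mathcal L\langle\Psi\rangle$. Integrating in time gives
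\begin{equation}\label{eq:balance}
e^{i\omega\tau_1}g(\tau_1)-g(0)=-\mathcal L\Phi,\qquad \Phi=\int_0^{\tau_1}e^{i\omega\tau}\langle\Psi\rangle\,d\tau .
\end{equation}

For $0<\delta\leq1/2$, let $\Gamma_\delta$ run from $0$ to $-i\delta$ along the imaginary axis and then to $\delta$ along a quarter circle. The dual mode decays exponentially at the start of this contour, and
\begin{equation}\label{eq:Wbound}
|W|\leq e^{C/\delta}\quad\text{on }\Gamma_\delta\cup[\delta,1-\delta].
\end{equation}
If $f\in L^2(0,1)$ is analytic near both ends, we set
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\int_{\Gamma_\delta}Wf\,d\rho+\fp\int_\delta^1Wf\,d\rho ,
\end{equation}
which is independent of $\delta$ for small $\delta$. The Hadamard finite part is defined by subtracting a Taylor polynomial of $W_1f$ at $\rho=1$ and integrating the resulting powers of $1-\rho$ by analytic continuation in $\gamma$. For a fixed integer $J\geq\max(0,-\re\gamma)$, it satisfies
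\begin{equation}\label{eq:fp}
\left|\fp\int_{1-\delta}^1Wf\,d\rho\right|\leq\delta^{-C}\|f\|_{C^J[1-\delta,1]} .
\end{equation}

Equation~\eqref{eq:Lambda} also converges for the profile $g_\omega$ of the mode itself at $\tau=0$. We call the mode \emph{nondegenerate} if $\gamma$ is not a negative integer and $\mathcal N=\Lambda(g_\omega)\neq0$, and we assume this from now on. The second requirement is the usual condition for a simple pole. The amplitude is
\begin{equation}\label{eq:A}
A[u]=\Lambda(g)/\mathcal N .
\end{equation}

For compactly supported data, $\Lambda(g)$ is an ordinary real integral, and Eq.~\eqref{eq:A} is the standard excitation coefficient~\cite{Leaver86,BertiCardoso,Green}. We recall the reason for this definition. The Laplace transform of the solution obeys $P(z)\hat\Psi=P_2(\Pi+z\Psi)+P_1\Psi$, with the initial data on the right. Insert a pole $A\,RSe^{im\phi}/(z+i\omega)$ plus a regular part that obeys the same boundary conditions, and apply $\Lambda\langle\cdot\rangle$ at $z=-i\omega$. The regular part drops out, leaving $A\mathcal N=\Lambda(g)$.

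The property of $\Lambda$ that we need is
\begin{equation}\label{eq:kill}
\Lambda(\mathcal L\varphi)=0
\end{equation}
for every $\varphi\in H^2_{\rm loc}(0,1)$ that is analytic near both ends. It follows from
\begin{equation}\label{eq:wronsk}
W\mathcal L\varphi=-\partial_\rho\mathcal W[\varphi],\qquad \mathcal W[\varphi]=wD(R\varphi'-R'\varphi).
\end{equation}
The boundary term vanishes at $\rho=0$ along $\Gamma_\delta$. At $\rho=1$ its expansion contains only the powers $(1-\rho)^{\gamma+1+j}$ with $j\geq0$. None of these is constant, so its finite part is zero.

\subsection{Polynomial fitting}\label{sec:fit}

Numerical data are not available on $\Gamma_\delta$, but a polynomial fitted to them is. Let $t_k(\rho)=T_k(1-2\rho)$ be the shifted Chebyshev polynomials, and define the weights $\lambda_k=\Lambda(t_k)$, which depend only on the mode. Given measured data $\tilde u$ with profile $\tilde g$, let $p_K=\sum_{k\leq K}\tilde c_kt_k$ be the polynomial of degree at most $K$ closest to $\tilde g$ in $L^2(0,1)$. Our estimate is
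\begin{equation}\label{eq:est}
\hat A_K=\frac1{\mathcal N}\sum_{k=0}^K\lambda_k\tilde c_k .
\end{equation}
It involves neither the other modes nor a model of the transient. Its accuracy is controlled by the growth of the weights, which we derive in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
As $k\to\infty$,
\begin{equation}
|\lambda_k|=[c+o(1)]\,k^{-1-\frac23\re\nu}\,e^{\kappa k^{2/3}},\qquad \kappa=3(2|\omega|)^{1/3}\sin(\alpha/3).
\end{equation}
\end{lemma}

\subsection{A caveat: smoothness is not enough}\label{sec:caveat}

Take $\chi\in C_c^\infty(1,2)$ with unit integral, and put $f_\delta=\mathcal N\chi(\rho/\delta)/(\delta W)$ for small $\delta$. The data $u_{f_\delta}$ are smooth and compactly supported, and $A[u_{f_\delta}]=1$. On the real axis, $1/W$ and each of its derivatives are bounded by a power of $\rho$ times $e^{-2|\im\omega|/\rho}$. Thus $u_{f_\delta}\to0$ with all derivatives as $\delta\to0$, and any linear fit with a fixed finite basis returns an amplitude tending to zero. An error bound therefore requires more than smoothness.

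We use two scales of regularity. For $b>0$, let $E_b=\{\sin^2x:|\im x|<b/2\}$ be the Bernstein ellipse with foci $0$ and $1$ and parameter $e^b$. For $f$ holomorphic in $E_b$, put $\|f\|_b=\sup_{E_b}|f|$. Since $t_k(\sin^2x)=\cos2kx$, the Chebyshev coefficients $c_k$ of $f$ and the polynomials $t_k$ obey
\begin{equation}\label{eq:cheb}
|c_k|\leq2e^{-bk}\|f\|_b,\qquad\|t_k\|_b\leq e^{bk}.
\end{equation}
For $\sigma\geq1$ and $B\geq1$, put
\begin{equation}
\|f\|_{\sigma,B}=\sup_{j\geq0}\ \sup_{0\leq\rho\leq1}\frac{|f^{(j)}(\rho)|}{B^j(j!)^\sigma}.
\end{equation}
We say that $f$ has \emph{Gevrey order} $\sigma$ if this norm is finite for some $B$. Such a function need not extend to complex $\rho$, but for $\sigma<2$ its Taylor series can take the place of the extension. The following is proved in Appendix~\ref{app:gevrey}.

\begin{lemma}\label{lem:gevrey}
Let $1\leq\sigma<2$ and $\delta_N=N^{1-\sigma}/(eB)$. Suppose $\|f\|_{\sigma,B}<\infty$, and let $f_N$ be the Taylor polynomial of $f$ at $0$ of degree less than $N$. Then
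\begin{equation}\label{eq:LambdaN}
\Lambda_N(f)=\int_{\Gamma_{\delta_N}}Wf_N\,d\rho+\fp\int_{\delta_N}^1Wf\,d\rho
\end{equation}
converges to a limit $\Lambda(f)$, with
\begin{equation}\label{eq:LambdaErr}
|\Lambda(f)-\Lambda_N(f)|\leq e^{-N+CN^{\sigma-1}}\|f\|_{\sigma,B}.
\end{equation}
The limit is independent of $\sigma$ and $B$, and it agrees with Eq.~\eqref{eq:Lambda} when both apply. Equation~\eqref{eq:kill} holds for every $\varphi$ of Gevrey order $\sigma$.
\end{lemma}

\section{Exactness and optimal errors}\label{sec:results}

\subsection{Evolving scattering initial data}

\begin{theorem}\label{thm:exact}
A solution of the TE satisfies
\begin{equation}\label{eq:exact}
A[u(\tau_1)]=e^{-i\omega\tau_1}A[u(0)]
\end{equation}
in each of the following cases.

(a) The initial data have finite energy and are supported in $0<\rho_1\leq\rho\leq\rho_2<1$, and
\begin{equation}\label{eq:taustar}
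\tau_1>\tau_*=a^2+\max\left\{\int_0^{\rho_2}\frac{\rho^2G}{D}\,d\rho,\ \int_{\rho_1}^1\frac{H}{\rho^2}\,d\rho\right\}.
\end{equation}
In this case there are $b>0$ and $C$ such that $\|g(\tau_1)\|_b\leq C\|u(0)\|_E$ for all such data. If $c_k$ are the Chebyshev coefficients of $g(\tau_1)$, then
\begin{equation}\label{eq:series}
A[u(0)]=\frac{e^{i\omega\tau_1}}{\mathcal N}\sum_{k=0}^\infty\lambda_kc_k ,
\end{equation}
and the series converges geometrically.

(b) The initial data have Gevrey order $\sigma\in(1,2)$ in all spatial variables on a neighborhood of $[0,1]\times S^2$, and $\tau_1\geq0$ is arbitrary. In this case $g(\tau_1)$ has Gevrey order $\sigma$.
\end{theorem}

\begin{proof}
(a) In Appendix~\ref{app:analytic} we prove the bound on $\|g(\tau_1)\|_b$ and show that $\Phi$ is analytic near both ends. Since $\Phi\in H^1$ and $\mathcal L\Phi\in L^2$, we also have $\Phi\in H^2_{\rm loc}(0,1)$. Applying $\Lambda$ to Eq.~\eqref{eq:balance} and using Eq.~\eqref{eq:kill} gives Eq.~\eqref{eq:exact}. The Chebyshev series of $g(\tau_1)$ converges uniformly on $E_{b/2}$, so $\Lambda$ can be applied term by term. Geometric convergence follows from Lemma~\ref{lem:weights} and Eq.~\eqref{eq:cheb}.

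(b) For a strictly hyperbolic equation with analytic coefficients, Cauchy data of Gevrey order $\sigma>1$ give a solution of the same order in their domain of dependence~\cite{Bronshtein,Rodino}. Here that domain contains a neighborhood of $[0,\tau_1]\times[0,1]\times S^2$ (Appendix~\ref{app:analytic}). Thus $g(\tau_1)$ and $\Phi$ have order $\sigma$, and Lemma~\ref{lem:gevrey} applies to Eq.~\eqref{eq:balance}.
\end{proof}

The theorem does not require the transient to be small. For $a=0$, the time $\tau_*$ is simply the time at which the last radial light ray from the support leaves the slice.

The pulses of Ref.~\cite{Zhu} have radial factor $\exp[-(\rho^{-1}-r_0)^2/w_0^2]$ and fall under case (b). On the disk of radius $\rho/2$ about $\rho>0$, this factor is bounded by $Ce^{-c/\rho^2}$. Cauchy's inequality then bounds its $j$th derivative by $Cj!(2/\rho)^je^{-c/\rho^2}\leq C^{j+1}(j!)^{3/2}$. After extension by zero to $\rho<0$, the data therefore have order $\sigma=3/2$. Their Taylor series at $\rho=0$ vanishes, so $A[u(0)]$ is the usual excitation integral, continued analytically at the horizon.

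\subsection{Fitting noisy analytic data}\label{sec:analytic}

Suppose that the profile on the observed slice is known to lie in a class $\mathcal K$. The smallest achievable worst-case error is
\begin{equation}
\mathcal E(\eps,\mathcal K)=\inf_{\hat A}\ \sup\left\{|\hat A(\tilde u)-A[u]|:\ g\in\mathcal K,\ \|u\|_E\leq1,\ \|\tilde u-u\|_E\leq\eps\right\},
\end{equation}
where $\hat A$ ranges over all functions of the measured data, linear or not. We write $L=\ln(1/\eps)$.

\begin{theorem}\label{thm:analytic}
If $\|\tilde u-u\|_E\leq\eps$, then for every $K\geq1$,
\begin{equation}\label{eq:tradeoff}
|\hat A_K-A[u]|\leq CK^Ce^{\kappa K^{2/3}}\left(\eps+e^{-bK}\|g\|_b\right).
\end{equation}
For $\mathcal K=\{\|g\|_b\leq1\}$ and all sufficiently small $\eps$,
\begin{equation}\label{eq:minimax}
L^{-C}\,\eps\,e^{\kappa(L/b)^{2/3}}\leq\mathcal E(\eps,\mathcal K)\leq L^{C}\,\eps\,e^{\kappa(L/b)^{2/3}} .
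\end{equation}
The upper bound is attained by $\hat A_K$ with $K=\lceil L/b\rceil$.
\end{theorem}

\begin{proof}
Let $g_{\leq K}=\sum_{k\leq K}c_kt_k$ be the truncated Chebyshev series of $g$. The polynomial $q=p_K-g_{\leq K}$ is the orthogonal projection of $\tilde g-g_{\leq K}$. By Eqs.~\eqref{eq:profile} and~\eqref{eq:cheb},
\begin{equation}
\|q\|_{L^2}\leq C(\eps+e^{-bK}\|g\|_b).
\end{equation}
Expansion in Legendre polynomials gives $\|q\|_\infty\leq(K+1)\|q\|_{L^2}$, and each Chebyshev coefficient of $q$ is at most $2\|q\|_\infty$ in modulus. By Lemma~\ref{lem:weights}, $|\Lambda(q)|$ is bounded by the right-hand side of Eq.~\eqref{eq:tradeoff}. So is the remaining error $|\sum_{k>K}\lambda_kc_k|$, by Eq.~\eqref{eq:cheb} and the inequality $(K+j)^{2/3}\leq K^{2/3}+j^{2/3}$. This proves Eq.~\eqref{eq:tradeoff}, and $K=\lceil L/b\rceil$ gives the upper bound in Eq.~\eqref{eq:minimax}.

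For the lower bound, suppose that $\pm f\in\mathcal K$ and $\|u_f\|_E\leq\min(\eps,1)$. The measurement $\tilde u=0$ is compatible with both $u_f$ and $-u_f$, so
\begin{equation}\label{eq:twopoint}
\mathcal E(\eps,\mathcal K)\geq|\Lambda(f)/\mathcal N| .
\end{equation}
Take $f=c\eps t_k$ with $k=\lfloor L/b\rfloor$ and $c$ small. This choice is admissible by Eqs.~\eqref{eq:uf} and~\eqref{eq:cheb}, and Lemma~\ref{lem:weights} completes the proof.
\end{proof}

Equation~\eqref{eq:tradeoff} quantifies, for our estimator, the kind of competition between truncation and noise observed in Ref.~\cite{London26}. With Theorem~\ref{thm:exact}(a), it bounds the error for compactly supported initial data of unit energy by $\eps\exp(CL^{2/3})$.

In general units $\kappa=3(2r_+|\omega|)^{1/3}\sin(\alpha/3)$. Inserting the tabulated $l=2$ gravitational frequencies of Schwarzschild~\cite{Leaver85} gives $\kappa\approx0.27$, $0.80$, $1.30$ and $1.72$ for $n=0,1,2,3$. These overtones are progressively more sensitive to noise, but each is recovered with error $\eps^{1-o(1)}$.

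\subsection{Fitting noisy Gevrey data}

For profiles that are not analytic, we fit only near the ends. Put $N=\lceil L\rceil$ and $\delta=\delta_N$. Let $p^{(0)}$ and $p^{(1)}$ be the least-squares polynomials of degree less than $N$ for $\tilde g$ on $[0,\delta]$ and $[1-\delta,1]$, respectively. Define
\begin{equation}\label{eq:estG}
\hat A=\frac1{\mathcal N}\left[\int_{\Gamma_\delta}Wp^{(0)}d\rho+\int_\delta^{1-\delta}W\tilde g\,d\rho+\fp\int_{1-\delta}^1Wp^{(1)}d\rho\right].
\end{equation}

\begin{theorem}\label{thm:gevrey}
Let $\mathcal K=\{\|g\|_{\sigma,B}\leq1\}$.

(a) If $1\leq\sigma<2$, then for all sufficiently small $\eps$,
\begin{equation}
\eps\exp\!\big(cL^{(\sigma+1)/3}\big)\leq\mathcal E(\eps,\mathcal K)\leq\eps\exp\!\big(CL^{(\sigma+1)/3}\big).
\end{equation}
The upper bound is attained by Eq.~\eqref{eq:estG}.

(b) If $\sigma>2$, or if $\sigma=2$ and $B>54/\kappa^3$, the worst-case error over the polynomials in $\mathcal K$ is infinite for every estimator and every $\eps>0$.
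\end{theorem}

\begin{proof}
The upper bound is proved in Appendix~\ref{app:gevrey}. For the lower bounds we use the classical formula~\cite{Rivlin}
\begin{equation}
\max_{[-1,1]}|T_k^{(j)}|=\prod_{i=0}^{j-1}\frac{k^2-i^2}{2i+1}\leq\frac{k^{2j}}{j!}.
\end{equation}
Since $y^j/j!\leq e^y$ for $y\geq0$, it follows that
\begin{equation}\label{eq:tkG}
\|t_k\|_{\sigma,B}\leq\sup_j\frac{(2k^2/B)^j}{(j!)^{\sigma+1}}\leq\exp\!\left[(\sigma+1)(2k^2/B)^{1/(\sigma+1)}\right].
\end{equation}
In case (a), take the largest $k$ for which the right-hand side is at most $1/\eps$. Then $k\geq cL^{(\sigma+1)/2}$, and Eq.~\eqref{eq:twopoint} with $f=c\eps t_k$ gives the claim.

In case (b), there is $\kappa'\in(0,\kappa)$ such that the right-hand side of Eq.~\eqref{eq:tkG} is at most $e^{\kappa'k^{2/3}}$ for large $k$. The polynomials $f=e^{-\kappa'k^{2/3}}t_k$ then lie in $\mathcal K$. They satisfy $\|u_f\|_E\to0$ and $|\Lambda(f)|\to\infty$, so Eq.~\eqref{eq:twopoint} again gives the claim.
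\end{proof}

For the Gaussian pulses of Ref.~\cite{Zhu}, Theorems~\ref{thm:exact}(b) and~\ref{thm:gevrey}(a) give an error of at most $\eps\exp(CL^{5/6})$. This holds on every slice, including those before the waveform peaks.

\section{A comparison to spacetime and time-only fitting}\label{sec:time}

Fix a window $\tau_1\leq\tau\leq\tau_2$. A spacetime method sees the whole solution in this window, with error at most $\eps$ in the energy norm at each time. By Eq.~\eqref{eq:energy}, the examples in our lower bounds stay below the noise throughout the window, after reducing $c$ if necessary. Theorems~\ref{thm:analytic} and~\ref{thm:gevrey} therefore hold for spacetime methods as well. At the level of these rates, one slice is as informative as the whole window.

Discarding the radial information does change the rate. Reference~\cite{Zhu} found numerically that time-only fits are less stable than spatial ones. The next theorem gives a worst-case version of this finding for all time-only methods.

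\begin{theorem}\label{thm:time}
Suppose that an estimator sees only $\Psi|_{\rho=0}$, with error at most $\eps$ in $L^2([\tau_1,\tau_2]\times S^2)$. There is $\zeta<1$, independent of the estimator, such that its worst-case error over data with $\|u(\tau_1)\|_E\leq1$ and $\|g(\tau_1)\|_b\leq1$ is at least $L^{-C}\eps^{\zeta}$ for small $\eps$.
\end{theorem}

\begin{proof}
The causal past of the observed part of null infinity meets the slice $\tau_1$ in a compact set disjoint from the horizon. This set lies in $\rho<\rho_c$ for some $\rho_c<1$. Let $\varrho=\sup_{E_b}|\rho|=\cosh^2(b/2)$, and take the data $u_f$ with $f=c(\rho/\varrho)^k$.

Setting $f$ to zero for $\rho>\rho_c$ does not change the observed signal. By Eq.~\eqref{eq:energy} and the trace theorem, the signal therefore has norm at most $(\rho_c/\varrho)^k$ when $c$ is small. This is at most $\eps$ for $k=\lceil L/\ln(\varrho/\rho_c)\rceil$.

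The integral of $W\rho^k$ over $\Gamma_{1/2}$ is $O(2^{-k})$. Expanding $W_1$ at the horizon and using Euler's beta integral for the rest, we find
\begin{equation}
\Lambda(\rho^k)=W_1(1)\,\Gamma(\gamma+1)\,k^{-\gamma-1}[1+o(1)].
\end{equation}
Thus $|A[u_f]|\geq c\varrho^{-k}k^{-C}$. Both $u_f$ and $-u_f$ are compatible with a vanishing measurement, which proves the claim with $\zeta=\ln\varrho/\ln(\varrho/\rho_c)$.
\end{proof}

\section{Discussion}\label{sec:disc}

In linear theory, the transient from a localized pulse does not limit the overtone number that can be extracted from a hyperboloidal slice. The information missed by the fits of Ref.~\cite{Zhu} for $n\geq3$ is present in the exact data, and Eqs.~\eqref{eq:est} and~\eqref{eq:estG} recover it. The horizon costs only a power of $\ln\eps^{-1}$ in noise. The dominant loss comes from null infinity, and Theorems~\ref{thm:analytic} and~\ref{thm:gevrey} determine its size.

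Several limitations remain. We have not implemented the method. The constants depend on the mode, the spin and the slice, and may be large, so the precision needed for a given overtone in practice is still to be determined. Theorem~\ref{thm:exact}(a) establishes the existence of $b$ without computing it. The lower bounds hold over the stated regularity classes, and we have not proved them for the smaller set of slices that evolve from a fixed compact support. The exponent in Theorem~\ref{thm:time} approaches one as the window grows.

Our error bounds also do not cover initial data prepared as a sum of pure modes, since an eigenfunction need not have Gevrey order below two at null infinity~\cite{Gajic,GZ}. That case has no transient and is already handled by the fits of Ref.~\cite{Zhu}. Finally, we have assumed a known background and a fixed gauge. An application to merger simulations would have to control nonlinear and gauge effects as well.

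\appendix

\section{Growth of the Chebyshev weights}\label{app:weights}

We prove Lemma~\ref{lem:weights}. By Eq.~\eqref{eq:fp}, the interval $[1/2,1]$ contributes $O(k^{2J})$ to $\lambda_k$. In the remaining integral put $\rho=\sin^2x$, so that $x$ runs from $0$ to $\pi/4$. Since $\sin^{-2}x=x^{-2}+1/3+O(x^2)$, Eq.~\eqref{eq:W} gives
\begin{equation}
Wt_k\,d\rho=e^{2i\omega/3}x^{2\nu+1}[1+O(x^2)]\sum_\pm e^{\pm2ikx+2i\omega/x^2}dx .
\end{equation}
Write $x=(2|\omega|/k)^{1/3}ye^{-i\vartheta}$ with $y>0$, and put $\mu=(2|\omega|)^{1/3}k^{2/3}$. The real parts of the two exponents are $\mu F_\pm$, where
\begin{equation}
F_\pm=\pm2y\sin\vartheta+y^{-2}\sin(\alpha-2\vartheta).
\end{equation}
For $0\leq\vartheta\leq\pi/4$ we have $F_-\leq F_+$.

Consider the curve $y^3=\sin(\alpha-2\vartheta)/\sin\vartheta$. As $\vartheta$ increases from $0$ to $\alpha/2$, $y$ decreases from $\infty$ to $0$. Along the curve $F_-=-y\sin\vartheta<0$, and
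\begin{equation}
F_+=3\sin^{2/3}\!\vartheta\,\sin^{1/3}(\alpha-2\vartheta)\leq3\sin(\alpha/3)
\end{equation}
by concavity of $\ln\sin$. The maximum is nondegenerate and occurs only at $\vartheta=\alpha/3$, $y=1$.

Fix points $(y_1,\vartheta_1)$ and $(y_2,\vartheta_2)$ on the curve with $y_1<\sin(\alpha/3)$ and $y_2^{-2}<\sin(\alpha/3)$. For large $k$, deform the contour into the following five pieces.
\begin{enumerate}
\item The ray $\vartheta=\pi/4$ from $y=0$ to $y_1$. Here $F_+\leq2y_1-y^{-2}\cos\alpha$, which also ensures convergence at the origin.
\item The arc $y=y_1$ from $\vartheta=\pi/4$ to $\vartheta_1$. Here $F_+\leq2y_1+y_1^{-2}\sin(\alpha-2\vartheta_1)\leq3y_1$.
\item The curve from $(y_1,\vartheta_1)$ to $(y_2,\vartheta_2)$.
\item The arc $y=y_2$ from $\vartheta_2$ to $0$. Here $F_+\leq2y_2\sin\vartheta_2+y_2^{-2}\leq3y_2^{-2}$.
\item The real axis up to $x=\pi/4$. Here $F_\pm\leq y_2^{-2}$.
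\end{enumerate}
Apart from the plus term on the third piece, every contribution is $O(e^{(\kappa-c)k^{2/3}})$.

The third piece passes through the saddle $x_0=(2\omega/k)^{1/3}$ of $2ikx+2i\omega/x^2$. At the saddle this exponent equals $3ikx_0$, with real part $\kappa k^{2/3}$, and its second derivative is $6ik/x_0$. In the rescaled variable the piece is a fixed compact arc. Laplace's method~\cite[Ch.~4]{Olver}, with large parameter $\mu$, gives
\begin{equation}
|\lambda_k|=\left|e^{2i\omega/3}x_0^{2\nu+1}\right|\left(\frac{\pi|x_0|}{3k}\right)^{1/2}e^{\kappa k^{2/3}}[1+o(1)],
\end{equation}
which is the claim.

\section{Analyticity of the projected solution}\label{app:analytic}

We complete the proof of Theorem~\ref{thm:exact}(a). Analytic microlocal methods have been applied to Kerr eigenfunctions by Petersen and Vasy~\cite{PV}. Here we apply them to time-dependent solutions. The analytic wave front set $\WF$ of a distribution is a closed conic set of nonzero covectors, which is empty over a point exactly when the distribution is analytic near that point. We use two classical facts.
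\begin{enumerate}
\item[(F1)] Let a differential operator have analytic coefficients and a real principal symbol $p$, whose gradient in the covector does not vanish on $\{p=0\}$. For any solution of the homogeneous equation, $\WF$ lies in $\{p=0\}$ and is invariant under the Hamiltonian flow of $p$~\cite{Hormander71}.
\item[(F2)] Multiplication by an analytic function does not enlarge $\WF$. If $f(x,y)$ has compact support in $y$, locally uniformly in $x$, then $(x;\xi)\in\WF(\int f\,dy)$ only if $(x,y;\xi,0)\in\WF(f)$ for some $y$~\cite[Secs.~8.4--8.5]{HormanderBook}.
\end{enumerate}
Spin-weighted fields are sections of an analytic line bundle over $S^2$. In local trivializations the TE is a scalar equation with analytic coefficients, including at the poles.

\subsection*{Extension across the ends}

The coefficients of the TE are polynomials in $\rho$. For the covector $e\,d\tau+\xi\,d\rho+\eta$, with $\eta$ angular, the principal symbol is
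\begin{equation}
p=HGe^2-2Qe\xi-D\xi^2+2a\eta_\phi[\rho^2\xi+(1+4M\rho)e]-\mathcal C,\qquad\mathcal C=|\eta|^2+a^2e^2\sin^2\theta .
\end{equation}
It is Lorentzian, with $d\tau$ timelike, for $\rho\in[0,1]$ and hence on a slightly larger open interval. Extend the data to that interval, by zero in case (a), and solve the equation in their domain of dependence. Past-directed causal curves cannot leave $0\leq\rho\leq1$. The domain of dependence is therefore an open set containing $[0,\infty)\times[0,1]\times S^2$.

\subsection*{Rays that survive the angular projection}

Let $\psi=\int_{S^2}X\Psi\,d\Omega$, where $X$ is any analytic section of the dual bundle. The section $Se^{-im\phi}$ is analytic because it solves an elliptic equation with analytic coefficients. Its products with $\cos\theta$ and $\sin^2\theta$ are also analytic. We claim that
\begin{equation}\label{eq:claim}
(\tau,\rho;e,\xi)\in\WF(\psi),\quad\tau\geq0,\quad0\leq\rho\leq1\qquad\Longrightarrow\qquad e\neq0\ \text{ and }\ \tau\leq\tau_* .
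\end{equation}

By (F2), such a covector lifts to a point of $\WF(\Psi)$ with $\eta=0$. Follow its bicharacteristic back to $\tau=0$. By (F1) it must arrive in $\rho_1\leq\rho\leq\rho_2$, since $\Psi$ vanishes near all other points of the initial slice. The quantities $e$, $\eta_\phi$ and $\mathcal C$ Poisson commute with $p$. Along the whole ray we therefore have
\begin{equation}
\eta_\phi=0,\qquad a^2e^2\sin^2\theta\leq\mathcal C\leq a^2e^2 .
\end{equation}

If $e=0$, then $\eta=0$ and $\xi\neq0$ along the ray, and $p=0$ forces $D=0$. This is impossible in $[\rho_1,\rho_2]$. Thus $e\neq0$, and by homogeneity we may set $e=1$ when computing the path of the ray.

Direct expansion gives
\begin{equation}\label{eq:ZQ}
Z-Q=\rho^2G,\qquad Z+Q=DH/\rho^2,\qquad Z^2-Q^2=DHG .
\end{equation}
The equation $p=0$ then implies $D\xi+Q=\pm Y$, where $Y=(Z^2-D\mathcal C)^{1/2}$. Since $D\leq\rho^2$ and $\mathcal C\leq a^2$, we have $Y\geq1$. Thus $\dot\rho=\partial p/\partial\xi=\mp2Y$ never vanishes, and the ray has no radial turning point. The trapped rays have been removed by the projection.

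For $0<\rho<1$, the equation $\dot\tau=2(P_2-Q\xi)$ gives
\begin{equation}
\left|\frac{d\tau}{d\rho}\right|=\frac1D\left(\frac{Z^2-a^2D\sin^2\theta}{Y}\mp Q\right).
\end{equation}
The bracket is positive because its first term is at least $Y$, and $Y^2-Q^2=D(HG-\mathcal C)>0$. The upper sign describes outgoing rays.

Put $v=a^2D/Z^2\leq1/4$. The first term in the bracket is at most $Z(1-v)^{-1/2}\leq Z(1+v)$. With Eq.~\eqref{eq:ZQ} and $Z\geq1$, we obtain
\begin{equation}
\left|\frac{d\tau}{d\rho}\right|\leq a^2+\frac{Z\mp Q}{D}=a^2+\begin{cases}\rho^2G/D&\text{for outgoing rays},\\ H/\rho^2&\text{for ingoing rays}.\end{cases}
\end{equation}
Integration from the support gives $\tau\leq\tau_*$, which proves Eq.~\eqref{eq:claim}.

\subsection*{Analyticity of $g$ and $\Phi$}

Let $\tau_1>\tau_*$. By Eq.~\eqref{eq:claim}, every projection $\psi$ is analytic near $\{\tau_1\}\times[0,1]$. The profile is a finite sum of such projections and their derivatives, with polynomial coefficients. Hence $g(\tau_1)$ is analytic on the closed interval $[0,1]$.

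Next consider $\mathbf 1_{[0,\tau_1]}(\tau)\,e^{i\omega\tau}\langle\Psi\rangle$ over $\rho=0$ or $\rho=1$. It vanishes near $\tau=0$. For $0<\tau<\tau_1$, its wave front set contains no covector with $e=0$, by Eq.~\eqref{eq:claim}. Near $\tau_1$ it is an analytic function times a step function of $\tau$, so its wave front set contains only multiples of $d\tau$. By (F2), its time integral $\Phi$ is analytic near both ends.

It remains to make the bound on $g(\tau_1)$ uniform. In the Hilbert space of finite-energy data supported in $[\rho_1,\rho_2]$, let $U_j$ be the set of data for which $\|g(\tau_1)\|_{1/j}\leq j$. These sets cover the space. They are closed, by Eqs.~\eqref{eq:energy} and~\eqref{eq:profile} and Montel's theorem. By Baire's theorem some $U_j$ has an interior point, so $U_j-U_j$ contains a ball about the origin. Linearity then gives $\|g(\tau_1)\|_{1/j}\leq C\|u(0)\|_E$.

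\section{Convergence in Gevrey classes}\label{app:gevrey}

\subsection*{Proof of Lemma~\ref{lem:gevrey}}

Normalize $\|f\|_{\sigma,B}\leq1$, and let $a_k$ be the Taylor coefficients of $f$ at $0$. Taylor's theorem and $k!\leq k^k$ give
\begin{equation}\label{eq:taylor}
|a_k|\delta_N^k\leq e^{-k}\quad(k\leq N),\qquad\sup_{[0,\delta_N]}|(f-f_N)^{(j)}|\leq(N/\delta_N)^je^{-N}\quad(j\leq N).
\end{equation}
By Cauchy's theorem,
\begin{equation}
\Lambda_{N+1}(f)-\Lambda_N(f)=\int_{\Gamma_{\delta_{N+1}}}Wa_N\rho^N\,d\rho+\int_{\delta_{N+1}}^{\delta_N}W(f-f_N)\,d\rho .
\end{equation}
Equations~\eqref{eq:Wbound} and~\eqref{eq:taylor} bound this by $e^{-N+CN^{\sigma-1}}$. Since $\sigma<2$, summation proves convergence and Eq.~\eqref{eq:LambdaErr}.

Replacing $(\sigma,B)$ by larger values $(\sigma',B')$ with $\sigma'<2$ replaces $\delta_N$ by $\delta_N'\leq\delta_N$. This changes $\Lambda_N(f)$ by $\int_{\delta_N'}^{\delta_N}W(f-f_N)\,d\rho$, which tends to zero by the same bounds. If $f$ is analytic near $0$, then $f-f_N$ is geometrically small on $\Gamma_{\delta_N}$, so the limit agrees with Eq.~\eqref{eq:Lambda}.

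Now let $\varphi$ have order $\sigma$, and choose $B$ so that both $\varphi$ and $\mathcal L\varphi$ have finite norm. The operator $\mathcal L$ maps $\rho^k$ to a combination of $\rho^{k-1},\dots,\rho^{k+2}$ with coefficients $O(1+k^2)$. Thus $(\mathcal L\varphi)_N-\mathcal L\varphi_N$ involves only the Taylor coefficients of $\varphi$ of orders $N-2$, $N-1$ and $N$. By Eq.~\eqref{eq:taylor}, it is $O(N^2\delta_N^{-1}e^{-N})$ for $|\rho|\leq\delta_N$. Equation~\eqref{eq:wronsk} gives
\begin{equation}
\Lambda_N(\mathcal L\varphi)=\mathcal W[\varphi-\varphi_N](\delta_N)+\int_{\Gamma_{\delta_N}}W\,[(\mathcal L\varphi)_N-\mathcal L\varphi_N]\,d\rho .
\end{equation}
Both terms are $O(N^Ce^{-N+CN^{\sigma-1}})$, so $\Lambda(\mathcal L\varphi)=0$.

\subsection*{The upper bound in Theorem~\ref{thm:gevrey}}

Let $q$ be a polynomial of degree less than $N$, with $N\geq2$, and let $I$ be an interval of length $\delta\leq1/2$. Legendre expansion and Markov's inequality give
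\begin{equation}\label{eq:markov}
\|q\|_{C^J(I)}\leq(N/\delta)^C\|q\|_{L^2(I)} .
\end{equation}
Suppose also that $N\delta\geq1$, so that $h=(\delta/N^2)^{1/3}\leq\delta$. Bernstein's growth inequality~\cite{Rivlin} states that $|q(\delta\sin^2x)|\leq e^{2N|\im x|}\sup_{[0,\delta]}|q|$. Since $|\arcsin z|\leq\pi|z|/2$ for $|z|\leq1$, it follows that
\begin{equation}
|q(\rho)|\leq e^{\pi N\sqrt{h/\delta}}\sup_{[0,\delta]}|q|=e^{\pi/h}\sup_{[0,\delta]}|q|\qquad(|\rho|\leq h).
\end{equation}
Deforming $\Gamma_\delta$ into $\Gamma_h\cup[h,\delta]$ and using Eqs.~\eqref{eq:Wbound} and~\eqref{eq:markov}, we obtain
\begin{equation}\label{eq:polynorm}
\left|\int_{\Gamma_\delta}Wq\,d\rho\right|\leq\exp\!\big[C(N^2/\delta)^{1/3}\big]\,\|q\|_{L^2(0,\delta)} .
\end{equation}

Now take $N=\lceil L\rceil$ and $\delta=\delta_N$. Then $e^{-N}\leq\eps$, and $N\delta\geq1$ for small $\eps$ because $\sigma<2$. The difference $\mathcal N\hat A-\Lambda(g)$ has four parts.
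\begin{enumerate}
\item The error $\Lambda_N(g)-\Lambda(g)$ is at most $\eps e^{CN^{\sigma-1}}$ in modulus, by Eq.~\eqref{eq:LambdaErr}.
\item The polynomial $p^{(0)}-g_N$ is the orthogonal projection of $\tilde g-g_N$ on $[0,\delta]$. Its $L^2$ norm is at most $C\eps$, by Eq.~\eqref{eq:taylor}. By Eq.~\eqref{eq:polynorm}, it contributes at most $\eps\exp(CN^{(\sigma+1)/3})$.
\item The noise on $[\delta,1-\delta]$ contributes at most $\eps e^{CN^{\sigma-1}}$, by Eq.~\eqref{eq:Wbound}.
\item On $[1-\delta,1]$, compare both $g$ and $p^{(1)}$ with the Taylor polynomial of $g$ at $\rho=1$. The analogue of Eq.~\eqref{eq:taylor} at that point and Eq.~\eqref{eq:markov} give $\|p^{(1)}-g\|_{C^J}\leq(N/\delta)^C\eps$. By Eq.~\eqref{eq:fp}, this contributes at most $N^C\eps$.
\end{enumerate}
Since $\sigma-1<(\sigma+1)/3$ for $\sigma<2$, the total is at most $\eps\exp(CL^{(\sigma+1)/3})$.

\end{document}
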